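\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}{Remarks}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\two}{\mathsf{2}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Completeness of Hausdorff and Gromov distances]{On the completeness of Hausdorff and Gromov\\ distances over a quantale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akhvlediani, Clementino and Tholen showed that Hausdorff and Gromov distances define $\V$-categories, for any commutative unital quantale $\V$, and postponed the question of their Cauchy completeness. For arbitrary $\V$ we give necessary and sufficient conditions for the Hausdorff functor to preserve completeness, both on all and on symmetric $\V$-categories. Preservation in the symmetric case implies completeness of the Gromov distance. For value quantales these two properties are equivalent, and they hold exactly when the unit is a join of countably many elements totally below it. In particular, the Gromov space of all Lawvere metric spaces, symmetric or not, is complete. No countability is needed for precompact $\V$-categories. For general $\V$ the equivalence fails.
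\end{abstract}

\maketitle

\section{Introduction}

Two completeness theorems account for much of the use made of Hausdorff and Gromov distances. The closed subsets of a complete metric space form a complete space, a result that goes back to Hahn \cite{Hahn}, and the compact metric spaces form a complete space under the Gromov-Hausdorff distance (see \cite{BBI,Gr}). Bogaty and Tuzhilin \cite{BT} proved that compactness may be dropped from the second statement; see also \cite{BBRT}.

For Lawvere \cite{L}, a metric space is a category enriched in the quantale $\PP_+=(([0,\infty],\geq),+,0)$, and completeness means that adjoint modules are representable. Akhvlediani, Clementino and Tholen \cite{ACT} constructed both distances over an arbitrary commutative unital quantale $(\V,\otimes,k)$. Their main results provide the Hausdorff monad $H$ on $\V$-categories and, by way of an extension theorem for modules, a large Gromov $\V$-category whose objects are the $\V$-categories themselves. They reserved two questions for a sequel: does $HX$ inherit Cauchy completeness from $X$, and which parts of the Gromov $\V$-category are complete? We know of no such sequel. The monad and the extension theorem have since been carried over to quantaloids by Stubbe \cite{St} and by Lai and Tholen \cite{LT}, and Hofmann and Nora \cite{HN} studied $H$ in the presence of a compact Hausdorff topology. Here we strengthen the results of \cite{ACT} by determining when the $\V$-categories constructed there are complete.

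Some care is needed even for $\V=\PP_+$. On $X=\NN$ put $d(m,n)=2^{-m}$ for $m<n$ and $d(m,n)=1$ for $m>n$. All Cauchy sequences in $X$ are eventually constant. The tails $A_n=\{n,n+1,\dots\}$ form a Cauchy sequence in $HX$, and it has no limit, since $d(b,A_n)=2^{-b}$ for all $n>b$. K\"unzi and Ryser \cite{KR} met a similar phenomenon for the two-sided Hausdorff quasi-uniformity. Symmetry is not enough to restore completeness over every $\V$, as one may expect from Isbell's work on hyperspaces of uniform spaces \cite{Is}. As for the Gromov structures of \cite{ACT}, the unsymmetrized one, $GH$, satisfies $GH(X,Y)=\top$ whenever $Y\neq\varnothing$, because the constant relation $\top$ is a module. We therefore work with the symmetric $\V$-category $\G^sH$ of \cite[Corollary 3]{ACT}, and with the variant $\G_0$ in which all spaces, the ambient ones included, are symmetric. For $\V=\PP_+$ the latter carries the classical Gromov-Hausdorff distance.

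Our principal result, Theorem \ref{t:main}, concerns quantales with $k=\top$ in which the elements totally below $k$ form a directed set with join $k$. All value quantales in the sense of Flagg \cite{F} are of this kind. For such $\V$ the following are equivalent:
\begin{itemize}
\item[$-$] $k$ is a join of countably many elements totally below it;
\item[$-$] $HX$ is Cauchy complete for every Cauchy complete symmetric $X$;
\item[$-$] $\G^sH$ is Cauchy complete;
\item[$-$] $\G_0$ is Cauchy complete.
\end{itemize}
The theorems of Hahn and of Bogaty and Tuzhilin are the second and the fourth statement for $\V=\PP_+$. The third appears to be new even in that case, and it holds in spite of the example above. The main difficulty is to show that countability is necessary for the Gromov distance, where a limit may be any $\V$-category whatsoever.

Section 2 collects the tools. In Sections 3 and 4 we characterize, with no hypothesis on $\V$, the quantales for which the Hausdorff construction preserves completeness, first on all and then on symmetric $\V$-categories. Section 5 derives Gromov completeness from Hausdorff completeness, by applying the latter to a hyperspace of a hyperspace. Section 6 contains the principal result, and Section 7 shows that precompact $\V$-categories need no countability. In Section 8 we disprove the equivalence of Hausdorff and Gromov completeness for general $\V$, and we show that the remaining Gromov structure $G_sH$ of \cite{ACT} is incomplete for $\V=\PP_+$. Outside the class of quantales just described, our condition for Gromov completeness is thus sufficient only.

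All inequalities refer to the order of $\V$, so that ``close to $k$'' plays the role of ``small''. The Axiom of Choice is used freely.

\section{Cauchy families in quantale-enriched categories}

We fix a commutative unital quantale $\V$ with $k\neq\bot$ and write $uv$ for $u\otimes v$. It is \emph{integral} if $k=\top$. We write $u\ll v$ ($u$ is \emph{totally below} $v$) if $v\leq\bigvee S$ implies $u\leq s$ for some $s\in S$. Recall that $\V$ is \emph{completely distributive} if every element is the join of the elements totally below it.

The structure of a $\V$-category $X$ is denoted by $X(x,y)$, and $X^s$ is the symmetric $\V$-category with $X^s(x,y)=X(x,y)\wedge X(y,x)$. For $A,B\subseteq X$ put
\[X(x,B)=\bigvee_{y\in B}X(x,y),\quad h(A,B)=\bigwedge_{x\in A}X(x,B),\quad h^s(A,B)=h(A,B)\wedge h(B,A).\]
The powerset of $X$ with the structure $h$ is $HX$, and $H^sX=(HX)^s$. The non-empty subsets form $H^s_+X\subseteq H^sX$. The presheaves on $X$ form the $\V$-category $\hat X$ with $\hat X(f,g)=\bigwedge_x f(x)\multimap g(x)$. For $v\in\V$, the pointwise product $vf$ satisfies
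\[v\leq\hat X(f,vf),\qquad \hat X(vf,g)=v\multimap\hat X(f,g).\]
Fully faithful $\V$-functors, such as the Yoneda functor $X\to\hat X$, leave the values of $h$ unchanged, and we treat them notationally as inclusions.

A \emph{Cauchy family} $(x_i,p_i,q_i)_{i\in I}$ in $X$ consists of $x_i\in X$ and $p_i,q_i\in\V$ with
\[k\leq\bigvee_i p_iq_i,\qquad q_ip_j\leq X(x_i,x_j).\]
A \emph{limit} is a point $x$ with $q_i\leq X(x_i,x)$ and $p_i\leq X(x,x_i)$ for all $i$. The family generates the adjoint modules $\bigvee_ip_iX(x_i,-)\dashv\bigvee_iX(-,x_i)q_i$, and its limits are the points representing them. Every adjoint pair of modules between the unit $\V$-category and $X$ arises in this way, from a set-indexed family even if $X$ is large, because $\V$ is a set. Hence $X$ is \emph{Cauchy complete} in Lawvere's sense precisely when all Cauchy families have limits.

A \emph{cover} is a family $(p_i)$ in $\V$ with $k\leq\bigvee_i p_i^2$. Cauchy families with $p_i=q_i$ are called \emph{symmetric} and are written $(x_i,p_i)$. A symmetric $\V$-category is \emph{s-complete} if its symmetric Cauchy families have limits; this is the symmetric completeness of \cite{HS}. In a symmetric $X$,
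\begin{equation}\label{e:limit}
x\text{ is a limit of }(x_i,p_i)\iff k\leq\bigvee_ip_iX(x_i,x),
\end{equation}
since the inequality gives $p_j\leq\bigvee_ip_jp_iX(x_i,x)\leq X(x_j,x)$. If $X$ is Cauchy complete, then $X^s$ is clearly s-complete. The next two lemmas are essentially known (see \cite{HT,HS}, and \cite{St2} for the exact relation between symmetry and Cauchy completion).

\begin{lemma}\label{l:completion}
$\hat X$ is Cauchy complete. Every $\V$-category $X$ maps fully faithfully into a Cauchy complete $Y$ such that $k\leq\bigvee_{x\in X}Y(b,x)Y(x,b)$ for all $b\in Y$. Every symmetric $X$ maps fully faithfully into an s-complete symmetric $Y$ with the same property.
\end{lemma}
\begin{proof}
A Cauchy family $(f_i,p_i,q_i)$ in $\hat X$ has the limit $\bigvee_iq_if_i$. Let $Y$ consist of those $b$ in $\hat X$, respectively in $(\hat X)^s$, that satisfy the stated inequality. If $b$ is a limit of a family $(b_i,p_i,q_i)$ in $Y$, then the product of the distances from $b$ to $x$ and from $x$ to $b$ is at least $p_iq_iY(b_i,x)Y(x,b_i)$. Taking joins over $x$ and $i$ gives $b\in Y$.
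\end{proof}

\begin{lemma}\label{l:bilateral}
Let $\V$ be integral, and suppose that $\bigvee u_i=k$ always implies $\bigvee u_i^2=k$. Then $X$ is Cauchy complete if, and only if, $X^s$ is s-complete.
\end{lemma}
\begin{proof}
Given a Cauchy family $(x_i,p_i,q_i)$, put $u_i=p_iq_i$. Then $(x_i,u_i)$ is a symmetric Cauchy family in $X^s$. If $x$ is a limit of it, then $q_j=\bigvee_iq_ju_i^2\leq\bigvee_i q_jp_iX(x_i,x)\leq X(x_j,x)$, and dually $p_j\leq X(x,x_j)$.
\end{proof}

A \emph{gluing} of $X$ and $Y$ is a $\V$-category structure on $X\sqcup Y$ that extends the two given ones. Any pair of fully faithful $\V$-functors $X\to Z\leftarrow Y$ induces a gluing. The structure of $\G^sH$ is
\[G(X,Y)=\bigvee\{h^s_Z(X,Y)\mid Z\text{ a gluing of }X\text{ and }Y\}\]
(see \cite[Corollary 3]{ACT}). For symmetric $X,Y$ we let $G_0(X,Y)\leq G(X,Y)$ be the same join taken over symmetric gluings. The non-empty $\V$-categories with $G$ form $\G$, and the non-empty symmetric ones with $G_0$ form $\G_0$.

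If $\V$-categories $Z_\mu$ contain $X$ as a full subcategory and are otherwise disjoint, their \emph{amalgam over $X$} is their union $Z$, with
\[Z(z,z')=\bigvee_{x\in X}Z_\mu(z,x)Z_\nu(x,z')\qquad(z\in Z_\mu,\ z'\in Z_\nu,\ \mu\neq\nu)\]
and with each $Z_\mu$ as a full subcategory. Transitivity follows from $Z_\nu(x,z')Z_\nu(z',x')\leq X(x,x')$. The amalgam is symmetric if all $Z_\mu$ are. In particular, $\G_0$ is a $\V$-category.

Finally we deal with the empty set. Call $\V$ \emph{connected} if $ee'=\bot$ and $k\leq e\vee e'$ imply $e=\bot$ or $e'=\bot$. Let $1$ be the terminal $\V$-category, which is Cauchy complete.

\begin{lemma}\label{l:empty}
If $\V$ is connected, then $H^sX$ is s-complete if, and only if, $H^s_+X$ is, and $\G^sH$ is s-complete if, and only if, $\G$ is. If $\V$ is not connected, then each of $H1$, $H^s1$ and $\G^sH$ contains a symmetric Cauchy family without a limit.
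\end{lemma}
\begin{proof}
The distance from a non-empty object to the empty one is $\bot$. So a limit of non-empty objects is non-empty. For a symmetric Cauchy family, let $e$ and $e'$ be the joins of the weights $p_i$ of its empty and of its non-empty members. Then $ee'=\bot$ and $k\leq e^2\vee e'^2$. If $\V$ is connected we have, say, $e^2=\bot$, whence $e\leq ee'^2=\bot$; and members of weight $\bot$ may be discarded. If instead $e,e'$ witness that $\V$ is not connected, then the two-member family $(\varnothing,e),(1,e')$ is Cauchy and has no limit.
\end{proof}

\section{The Hausdorff functor and Cauchy completeness}

For a family $(p_i,q_i)_{i\in I}$ in $\V$ with $k\leq t:=\bigvee_ip_iq_i$, put $\tau=\bigvee_{n\geq0}t^n$. Then $k\leq\tau=\tau^2=t\tau$.

\begin{theorem}\label{t:nonsym}
$H$ preserves Cauchy completeness if, and only if, every such family satisfies
\begin{equation}\label{e:split}
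k\leq\bigvee\{\tau p_jg\mid j\in I,\ g\in\V\text{ invertible},\ g\leq\tau q_j\}.
\end{equation}
\end{theorem}
\begin{proof}
Assume \eqref{e:split}, let $X$ be Cauchy complete, and let $(A_i,p_i,q_i)$ be Cauchy in $HX$. Transitivity gives $\tau q_ip_j\leq h(A_i,A_j)$. For $y\in X$ and invertible $g$, the one-member Cauchy family $(y,g^{-1},g)$ has a limit $gy$. Put
\[B=\{gy\mid j\in I,\ y\in A_j,\ g\leq\tau q_j\text{ invertible}\}.\]
For such a point, $X(gy,A_l)\geq g^{-1}\tau q_jp_l\geq p_l$. For $x\in A_i$ we have
\[X(x,B)\geq\bigvee_{j,g}X(x,A_j)g\geq q_i\bigvee_{j,g}\tau p_jg\geq q_i.\]
Hence $B$ is a limit.

Conversely, let $H$ preserve Cauchy completeness. By Lemma \ref{l:empty}, $\V$ is connected. Given $(p_i,q_i)$, define a $\V$-category $X=I\times\NN$ by
\[X((i,m),(j,n))=\begin{cases}\tau q_ip_j&\text{if }m<n,\\ k&\text{if }(i,m)=(j,n),\\ \bot&\text{otherwise,}\end{cases}\]
and take $Y\supseteq X$ as in Lemma \ref{l:completion}. With $A_{i,m}=\{(i,n)\mid n\geq m\}$, the family $(A_{i,m},p_i,q_i)_{i,m}$ is Cauchy in $HY$. Let $B$ be a limit, and let $b\in B$.

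The elements $e_x=Y(b,x)Y(x,b)$, $x\in X$, lie below $k$ and have join $k$. For $x\neq y$ one has $e_xe_y\leq X(x,y)X(y,x)=\bot$. By connectedness, $e_{x_b}=k$ for some $x_b=(j_b,n_b)$. So $g_b=Y(x_b,b)$ is invertible, with inverse $Y(b,x_b)$. For every $l\in I$,
\[g_bp_l\leq Y(x_b,b)Y(b,A_{l,n_b+1})\leq X(x_b,A_{l,n_b+1})=\tau q_{j_b}p_l.\]
Multiplying by $q_l$ and joining over $l$ gives $g_b\leq\tau q_{j_b}$. Now let $y=(i,0)$. Then $Y(y,b)\leq X(y,x_b)g_b$ and $p_iX(y,x_b)\leq\tau p_{j_b}$, so that
\[p_iq_i\leq p_iY(y,B)\leq\bigvee_{b\in B}\tau p_{j_b}g_b.\]
The join over $i$ gives \eqref{e:split}.
\end{proof}

\begin{corollary}
For integral $\V$ the following are equivalent: $H$ preserves Cauchy completeness; $k\ll k$; every $\V$-category is Cauchy complete.
\end{corollary}
\begin{proof}
Here $\tau=k$, and $k$ is the only invertible element. If $\bigvee u_i=k$, then \eqref{e:split} for $p_i=k$, $q_i=u_i$ says that some $u_i$ equals $k$. If $k\ll k$, then every Cauchy family has a member with $p_i=q_i=k$, and that member is a limit.
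\end{proof}

\section{The symmetric case}

We now characterize the following property of $\V$:
\begin{itemize}
\item[(H)] $H^s_+X$ is s-complete for every s-complete symmetric $\V$-category $X$.
\end{itemize}
Let $p=(p_i)_{i\in I}$ be a cover. A \emph{$p$-tree} is a connected acyclic graph $T$ with a label $i(t)\in I$ for each vertex $t$ and a weight $w(s,t)=w(t,s)\in\V$ for each edge. It becomes a symmetric $\V$-category when $T(s,t)$ is the join, over all walks from $s$ to $t$, of the products of the weights along the walk. A \emph{thread} is a map $c:T\to\V$ with
\[c(s)c(t)\leq T(s,t),\qquad k\leq\bigvee_tc(t)^2,\qquad k\leq\bigvee_tc(t)p_{i(t)}.\]
We call $T$ \emph{full} if, for all $t$ and $j$, the vertex $t$ has neighbours labelled $j$, and the weights of the edges leading to them have join at least $p_{i(t)}p_j$. We call $T$ \emph{fine} if each weight $w(s,t)$ is $\bot$ or totally below $p_{i(s)}p_{i(t)}$.

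\begin{theorem}\label{t:tree}
\begin{enumerate}
\item $\V$ satisfies {\rm(H)} if, and only if, for every cover $p$, every full $p$-tree $T$ and every $t\in T$ one has $p_{i(t)}\leq\bigvee\{c(t)\mid c\text{ a thread}\}$.
\item If for every cover $p$ some fine $p$-tree has a thread, then $\V$ satisfies {\rm(H)}. The converse holds when $\V$ is completely distributive.
\end{enumerate}
\end{theorem}
\begin{proof}
For the sufficiency of the two conditions, let $X$ be s-complete and let $(A_i,p_i)$ be Cauchy in $H^s_+X$. Put
\[B=\{b\in X\mid p_j\leq X(b,A_j)\text{ for all }j\}.\]
It suffices to show $p_i\leq X(x,B)$ for all $i$ and all $x\in A_i$; this also gives $B\neq\varnothing$. A \emph{realization} of a $p$-tree is a choice of points $x_t\in A_{i(t)}$ with $w(s,t)\leq X(x_s,x_t)$ for all edges. For a realization and a thread $c$, the family $(x_t,c(t))$ is Cauchy. Its limit $b$ lies in $B$, because
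\[X(b,A_j)\geq\bigvee_tc(t)X(x_t,A_j)\geq\bigvee_tc(t)p_{i(t)}p_j\geq p_j.\]
Consequently,
\begin{equation}\label{e:thread}
c(t)\leq X(x_t,B)\quad\text{for all }t.
\end{equation}

For (1), take as vertices the finite sequences $((i_0,x_0),\dots,(i_n,x_n))$ with $x_m\in A_{i_m}$ and $(i_0,x_0)=(i,x)$. Label such a sequence by $i_n$, realize it by $x_n$, and join it to each of its one-step extensions by an edge of weight $X(x_n,x_{n+1})$. This tree is full, and \eqref{e:thread} at the root gives $p_i\leq X(x,B)$.

For (2), let $c$ be a thread of a fine $p$-tree. Given any vertex $t$ and any $y\in A_{i(t)}$, there is a realization with $x_t=y$. Indeed, moving away from $t$, we can extend across each edge $\{s,s'\}$, since its weight is $\bot$ or totally below $p_{i(s)}p_{i(s')}\leq X(x_s,A_{i(s')})$. So \eqref{e:thread} gives $c(t)\leq X(y,B)$, and for $x\in A_i$ we get
\[X(x,B)\geq\bigvee_tX(x,A_{i(t)})c(t)\geq p_i\bigvee_tp_{i(t)}c(t)\geq p_i.\]

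Now assume (H), let $T$ be a full $p$-tree, and take an s-complete $Y\supseteq T$ as in Lemma \ref{l:completion}. If $T_j$ is the set of vertices labelled $j$, then $(T_j,p_j)$ is Cauchy in $H^s_+Y$. Let $B$ be a limit. For $b\in B$ we have $p_j\leq Y(b,T_j)$, so $Y(b,-)$ restricts to a thread. Moreover $p_{i(t)}\leq Y(t,B)$. This proves the necessity in (1), and it shows that every full tree has a thread. If $\V$ is completely distributive, there is a $p$-tree that is both full and fine. To build it, give each vertex $t$ one child labelled $j$, along an edge of weight $w$, for every $j\in I$ and every $w$ with $w=\bot$ or $w\ll p_{i(t)}p_j$.
\end{proof}

\section{From the Hausdorff to the Gromov structure}

Although (H) refers to symmetric $\V$-categories only, it gives information about all presheaf categories. In the metric case, the points $cx$ used below are formal balls.

\begin{lemma}\label{l:balls}
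Let $\V$ be integral and satisfy {\rm(H)}. Then $H^s_+\hat U$ is s-complete for every $\V$-category $U$.
\end{lemma}
\begin{proof}
Write $Y=\hat U$, let $(A_i,p_i)$ be Cauchy in $H^s_+Y$, and put $B=\{b\in Y\mid p_j\leq Y(b,A_j)\text{ for all }j\}$. Again we must show $p_i\leq Y(x,B)$ for $x\in A_i$. With $i$ and $x$ fixed, let
\[C_j=\{v\in\V\mid v\leq Y(x,y)\text{ for some }y\in A_j\}.\]
The $\V$-category $\V^s$, with $\V^s(v,v')=(v\multimap v')\wedge(v'\multimap v)$, is s-complete by Lemma \ref{l:completion}. Suppose $v\leq Y(x,y)$ with $y\in A_j$, and let $y'\in A_l$. Then $v'=vY(y,y')$ lies in $C_l$. Integrality gives $v'\leq v$, so $Y(y,y')\leq\V^s(v,v')$. Hence $p_jp_l\leq\V^s(v,C_l)$, and $(C_j,p_j)$ is Cauchy in $H^s_+\V^s$. Let $C$ be a limit. For $c\in C$,
\[p_j\leq\V^s(c,C_j)\leq\bigvee_{y\in A_j}\big(c\multimap Y(x,y)\big)=Y(cx,A_j),\]
so that $cx\in B$. Since $k\in C_i$, we conclude $p_i\leq\V^s(k,C)\leq\bigvee_{c\in C}c\leq Y(x,B)$.
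\end{proof}

The proof of the next theorem adapts Gromov's idea of comparing spaces inside the Urysohn space (see \cite{Gr}). We do not choose compatible copies of the given objects. Instead we pass to the limit with the sets of all copies.

\begin{theorem}\label{t:transfer}
If $\V$ satisfies {\rm(H)}, then $\G_0$ is s-complete. If $\V$ is also integral, then $\G$ is s-complete.
\end{theorem}
\begin{proof}
Let $(X_i,p_i)$ be a symmetric Cauchy family in $\G$ or in $\G_0$. In the second case, read $G_0$ for $G$ and let all gluings be symmetric. Let $U_0$ be the coproduct of the $X_i$. Given $U_n$, consider all $i,j$, all full embeddings $X_i\to U_n$ and all gluings $Z$ of $X_i$ and $X_j$; these data form a set. For each choice, amalgamate $U_n$ and $Z$ over $X_i$. Let $U_{n+1}$ be the amalgam over $U_n$ of all the results, and put $U=\bigcup_nU_n$.

Let $\A_i$ be the set of subsets of $U$ that lie in some $U_n$ and are isomorphic to $X_i$. It is not empty, and by construction every $A\in\A_i$ satisfies
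\[\bigvee_{A'\in\A_j}h^s(A,A')\geq G(X_i,X_j)\geq p_ip_j.\]
Put $Y=\hat U$ in the case of $\G$, and $Y=(\hat U)^s$ in the case of $\G_0$. Then $(\A_i,p_i)$ is a symmetric Cauchy family in $H^s_+H^s_+Y$. The symmetric $\V$-category $H^s_+Y$ is s-complete, by Lemma \ref{l:balls} in the first case and by (H) in the second. Applying (H) to it, we obtain a limit $\B$ of $(\A_i,p_i)$. Any $B\in\B$, regarded as a full subcategory of $Y$, satisfies
\[p_i\leq\bigvee_{A\in\A_i}h^s(B,A)\leq G(B,X_i)\]
for all $i$. So $B$ is a limit of $(X_i,p_i)$.
\end{proof}

\section{Quantales with an approximable unit}

In this section and the next, $\V$ has an \emph{approximable unit}: it is integral, and the down-closed set
\[D=\{\eps\in\V\mid\eps\ll k\}\]
is directed with join $k$. This covers the value quantales of \cite{F}, all integral quantales that are chains, and the quantales of distance distribution functions of \cite{HR}. We do not assume complete distributivity. For $\eps\in D$ put $\eps^\sharp=\bigvee\{v\mid\eps\not\leq v\}$. Then $\eps^\sharp\neq k$, and $v\not\leq\eps^\sharp$ implies $\eps\ll v$.

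\begin{lemma}\label{l:approx}
\begin{enumerate}
\item $\bigvee S=k$ if, and only if, every $\eps\in D$ lies below a member of $S$.
\item If $u,v\neq k$, then $u\vee v\neq k$.
\item $\bigvee_{\delta\in D}\delta^n=k$ for all $n\geq1$, and for every $\eps\in D$ there is $\delta\in D$ with $\eps\ll\delta^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is immediate. For (2), directedness gives $\eps\in D$ with $\eps\not\leq u$ and $\eps\not\leq v$; now use (1). For (3), directedness gives $k=(\bigvee D)^n=\bigvee\delta^n$, so that $\delta^n\not\leq\eps^\sharp$ for some $\delta$.
\end{proof}

Thus $\V$ is connected, its covers are the families with join $k$, and Lemma \ref{l:bilateral} applies. In particular, s-completeness and Cauchy completeness agree for symmetric $\V$-categories.

A gluing $Z$ of $X$ and $Y$ is \emph{$\eta$-close} if for each $x\in X$ there is $y\in Y$ with $\eta\leq Z(x,y)$, and for each $y\in Y$ there is $x\in X$ with $\eta\leq Z(y,x)$. This implies $\eta\leq h^s_Z(X,Y)$. For every $\eta\in D$ we fix $\eta^+\in D$ such that $\eta\ll\eta'\ll\eta^+$ for some $\eta'$.

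\begin{lemma}\label{l:close}
\begin{enumerate}
\item If $\eta^+\leq G(X,Y)$, then there is an $\eta$-close gluing. If $\eta^+\leq G_0(X,Y)$, then there is a symmetric one.
\item If $X,Y$ are symmetric and $Z$ is an $\eta$-close gluing, then $Z^s$ is $\eta^3$-close.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Some gluing has $\eta'\leq h^s_Z(X,Y)$, and $\eta\ll\eta'$. (2) Given $x\in X$, choose $y\in Y$ and $x'\in X$ with $\eta\leq Z(x,y)$ and $\eta\leq Z(y,x')$. Then $X(x',x)=X(x,x')\geq\eta^2$, and so $Z(y,x)\geq\eta^3$. The roles of $X$ and $Y$ may be exchanged.
\end{proof}

The combinatorial obstruction in the next proof is a form of Henkin's theorem \cite{He} (see also \cite{Be}): a directed set of uncountable cofinality indexes a surjective inverse system of non-empty sets with empty limit. Our task is to make such a system visible to the Gromov distance, which knows objects only up to approximate isomorphism. We do this by recording its elements as cardinal numbers.

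\begin{prop}\label{p:counter}
If $D$ has no countable cofinal subset, then $\G_0$ contains a symmetric Cauchy family that has no limit even in $\G$.
\end{prop}
\begin{proof}
\emph{Scales.} Let $\{\delta_\alpha\mid\alpha<\lambda\}$ be a cofinal subset of $D$ of least cardinality $\lambda$. By Lemma \ref{l:approx}(1), the join of fewer than $\lambda$ elements of $D$ is never $k$. Fix $\rho\in D$ with $\rho^4\neq\bot$. By recursion on $\alpha<\lambda$, define $v_\alpha$ and choose $\eps_\alpha\in D$ such that
\[v_\alpha=\delta_\alpha^\sharp\vee\rho\vee\bigvee_{\beta<\alpha}\eps_\beta,\qquad\eps_\alpha^{13}\not\leq v_\alpha.\]
This is possible by Lemma \ref{l:approx}(3), since $v_\alpha\neq k$ by Lemma \ref{l:approx}(2). As $\eps_\alpha\not\leq\delta_\alpha^\sharp$, we have $\delta_\alpha\leq\eps_\alpha$.

\emph{Labels.} Let $S$ be the set of non-empty finite sequences in $D$, and let $S_\eps$ consist of those having a term $\geq\eps$. Let $t|\eps$ be the shortest initial segment of $t$ that lies in $S_\eps$ if $t\in S_\eps$, and let $t|\eps=t$ otherwise. Choose pairwise distinct cardinals $\kappa(\alpha,s)\geq\lambda$, for $\alpha<\lambda$ and $s\in S$, such that $\kappa(\beta,s')<\kappa(\alpha,s)$ whenever $\beta<\alpha$. Put $\kappa_\alpha(t)=\kappa(\alpha,t|\delta_\alpha)$.

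Let $L$ be the set of families $z=(z_\alpha)_{\alpha<\lambda}$ of ordinals below $\sup\kappa(\alpha,s)$ that have only finitely many non-zero terms. Since $\V$ is integral,
\[L(z,z')=\bigwedge\{v_\alpha\mid z_\alpha\neq z'_\alpha\}\]
makes $L$ a symmetric $\V$-category, and all its distances are at least $\rho$. For $t\in S$ let
\[L_t=\{z\in L\mid z_\alpha<\kappa_\alpha(t)\text{ for all }\alpha\}.\]
These subsets have the following properties.
\begin{itemize}
\item[(a)] $L_t$ contains $\kappa_\alpha(t)$ points at mutual distance exactly $v_\alpha$, namely those that vanish off $\alpha$.
\item[(b)] $L_t$ is a union of at most $\kappa_\alpha(t)$ sets, within each of which all distances are at least $\eps_\alpha$. To see this, classify $z$ by $(z_\beta)_{\beta\leq\alpha}$, and note that $v_\beta\geq\eps_\alpha$ for $\beta>\alpha$.
\item[(c)] If $t,t'\in S_\gamma$ and $t|\gamma=t'|\gamma$, then $\gamma\leq h^s(L_t,L_{t'})$. Indeed, if $\delta_\alpha\leq\gamma$, then $\kappa_\alpha(t)=\kappa_\alpha(t')$. For all other $\alpha$ we have $\gamma\leq\delta_\alpha^\sharp\leq v_\alpha$. Setting these other coordinates to $0$ moves a point of either set to a point of the other, at distance at least $\gamma$.
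\end{itemize}

\emph{The family.} For $\eps\in D$ let $X_\eps$ be the coproduct of the $L_t$ with $t\in S_\eps$; points in different summands have distance $\bot$. Given $\eps,\eps'\in D$, put $\gamma=\eps\wedge\eps'$. Both $S_\eps$ and $S_{\eps'}$ lie in $S_\gamma$. For each $s\in S_\gamma$ with $s|\gamma=s$, each of the two sets has exactly $|D|$ elements $t$ with $t|\gamma=s$, because $s$ can be prolonged arbitrarily. So there is a bijection $\pi:S_\eps\to S_{\eps'}$ with $\pi(t)|\gamma=t|\gamma$. Embed $X_\eps$ and $X_{\eps'}$ in a coproduct of copies of $L$ indexed by $S_\eps$, placing $L_t$ and $L_{\pi(t)}$ in the same copy. By (c), $G_0(X_\eps,X_{\eps'})\geq\gamma\geq\eps\eps'$. Hence $(X_\eps,\eps)_{\eps\in D}$ is Cauchy in $\G_0$.

\emph{There is no limit.} Suppose that $X$ is a limit in $\G$, and write $Y_\eta=X_{\eta^+}$. By Lemma \ref{l:close}(1) there is an $\eta$-close gluing of $X$ and $Y_\eta$, for each $\eta\in D$. Let $Z$ be the amalgam of these gluings over $X$. It induces an $\eta\eta'$-close gluing of $Y_\eta$ and $Y_{\eta'}$. By Lemma \ref{l:close}(2),
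\begin{equation}\label{e:close}
\text{for each }y\in Y_\eta\text{ there is }y'\in Y_{\eta'}\text{ with }(\eta\eta')^3\leq Z^s(y,y').
\end{equation}
Fix $\eta_0\in D$ with $\rho\leq\eta_0^6$, and fix a point $y_0\in Y_{\eta_0}$. From now on all $\eta,\eta'$ lie above $\eta_0$, so that $(\eta\eta')^3\geq\rho$. Choose $y_\eta\in Y_\eta$ with $\rho\leq Z^s(y_0,y_\eta)$, and let $L_{t_\eta}$ be the summand of $Y_\eta$ that contains $y_\eta$. If $y\in L_{t_\eta}$ and $y'$ is as in \eqref{e:close}, then
\[Z^s(y',y_{\eta'})\geq Z^s(y',y)\,Z^s(y,y_\eta)\,Z^s(y_\eta,y_0)\,Z^s(y_0,y_{\eta'})\geq\rho^4\neq\bot.\]
Therefore $y'\in L_{t_{\eta'}}$.

Now let $\alpha<\lambda$ and $\eta,\eta'\geq\eps_\alpha$, and suppose $\kappa_\alpha(t_\eta)>\kappa_\alpha(t_{\eta'})$. Under $y\mapsto y'$, two of the points of $L_{t_\eta}$ given by (a) are sent into the same one of the subsets of $L_{t_{\eta'}}$ given by (b). Their distance $v_\alpha$ then satisfies
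\[v_\alpha\geq(\eta\eta')^3\,\eps_\alpha\,(\eta\eta')^3\geq\eps_\alpha^{13},\]
a contradiction. By symmetry, $\kappa_\alpha(t_\eta)=\kappa_\alpha(t_{\eta'})$. Hence $s_\alpha:=t_\eta|\delta_\alpha$ is the same for all $\eta\geq\eta_0\vee\eps_\alpha$. For these $\eta$ we have $\eta^+\geq\delta_\alpha$, so $t_\eta\in S_{\delta_\alpha}$, and the last term of $s_\alpha$ is at least $\delta_\alpha$.

Since $D$ is directed, any two of the sequences $s_\alpha$ are initial segments of a common $t_\eta$. So there is at most one of each length. Their last terms form a countable cofinal subset of $D$, contrary to the hypothesis.
\end{proof}

\begin{theorem}\label{t:main}
For a quantale $\V$ with an approximable unit, the following are equivalent:
\begin{itemize}
\item[(i)] $k$ is a join of countably many elements totally below it;
\item[(ii)] $HX$, or equivalently $H^sX$, is Cauchy complete for every Cauchy complete symmetric $\V$-category $X$;
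\item[(iii)] $\G^sH$ is Cauchy complete;
\item[(iv)] $\G_0$ is Cauchy complete;
\item[(v)] the symmetric $\V$-categories form a Cauchy complete full subcategory of $\G^sH$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemmas \ref{l:bilateral} and \ref{l:empty}, we may confine ourselves to symmetric Cauchy families of non-empty objects, and (ii) is equivalent to (H). By Lemma \ref{l:approx}(1), condition (i) says that $D$ has a countable cofinal subset.

(i)$\Rightarrow$(ii). Choose a cofinal sequence $(e_n)$ in $D$ with $e_n\leq e_{n+1}^2$, and an increasing sequence $(\delta_n)$ in $D$ with $e_{n+1}\ll\delta_n^2$. Given a cover $p$, choose $i(n)$ with $\delta_n\leq p_{i(n)}$. The path $\NN$, with the labels $i(n)$ and the weights $w(n,n+1)=e_{n+1}$, is a fine $p$-tree. The map $c(n)=e_n$ is a thread, since $e_n\leq e_{n+1}\cdots e_m$ for $n<m$ and $e_n^2\leq c(n)p_{i(n)}$. Now apply Theorem \ref{t:tree}(2).

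(ii)$\Rightarrow$(iii) and (ii)$\Rightarrow$(iv) follow from Theorem \ref{t:transfer}.

(iv)$\Rightarrow$(v). Let $(X_i,p_i)$ be Cauchy in $\G$, with all $X_i$ symmetric. For $\eps\in D$ choose $\eta,\delta_\eps\in D$ with $\eps\leq\eta^3$ and $\eta^+\leq\delta_\eps^2$, and then $i(\eps)$ with $\delta_\eps\leq p_{i(\eps)}$. By Lemma \ref{l:close}, $\eps\leq G_0(X_{i(\eps)},X_j)$ whenever $\delta_\eps\leq p_j$. For given $\eps,\eps'$ one index $j$ serves both, and so $(X_{i(\eps)},\eps)_{\eps\in D}$ is Cauchy in $\G_0$. A limit $X$ of this family satisfies $\bigvee_ip_iG(X_i,X)\geq\bigvee_\eps\eps^2=k$, and \eqref{e:limit} applies.

(iii)$\Rightarrow$(i) and (v)$\Rightarrow$(i) follow from Proposition \ref{p:counter}.
\end{proof}

\begin{corollary}
The Gromov space $\G^sH$ of all Lawvere metric spaces is Cauchy complete. The same holds over $[0,1]$ with any left-continuous t-norm, and over the quantales of distance distribution functions. It fails over the chain $\omega_1+1$ with $\otimes=\wedge$. \hfill$\Box$
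\end{corollary}

\section{Precompactness}

We keep the hypothesis of Section 6. Call $X$ \emph{precompact} if, for every $\eta\in D$, there is a finite $N\subseteq X$ such that each $x\in X$ satisfies $\eta\leq X(x,n)$ for some $n\in N$. For such objects, the familiar ultralimit construction of metric geometry takes the place of countability.

\begin{theorem}\label{t:precompact}
For every quantale with an approximable unit, the precompact objects form Cauchy complete full subcategories of $\G$ and of $\G_0$.
\end{theorem}
\begin{proof}
We treat $\G$; for $\G_0$, take all gluings symmetric. Let $\mathfrak U$ be an ultrafilter on $D$ that contains all the sets $\{\eps\mid\eps\geq\gamma\}$. For $\V$-categories $Z_\eps$ $(\eps\in D)$, let $\prod_{\mathfrak U}Z_\eps$ be their set-theoretic product with the $\V$-category structure
\[(z,z')\mapsto\bigvee_{U\in\mathfrak U}\bigwedge_{\eps\in U}Z_\eps(z_\eps,z'_\eps).\]
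Given a symmetric Cauchy family $(X_i,p_i)$ of precompact objects, choose $i(\eps)$ with $\eps\leq p_{i(\eps)}$. Write $X_\eps=X_{i(\eps)}$ and $X=\prod_{\mathfrak U}X_\eps$.

Let $\eta\in D$, and choose $\gamma\in D$ with $\eta^+\leq\gamma^2$. For each $\eps$ let $Z_\eps$ be a gluing of $X_\gamma$ and $X_\eps$, chosen $\eta$-close when $\eps\geq\gamma$. Then $Z=\prod_{\mathfrak U}Z_\eps$ contains $X$ and, diagonally, $X_\gamma$ as full subcategories. For each $x\in X_\gamma$ there is $y^x\in X$ with $\eta\leq Z(x,y^x)$. Let $N\subseteq X_\gamma$ be a finite set that witnesses precompactness for $\eta$. For $y\in X$ and $\eps\geq\gamma$ there is $n_\eps\in N$ with $\eta^2\leq Z_\eps(y_\eps,n_\eps)$. The map $\eps\mapsto n_\eps$ has a constant value $n$ on a member of $\mathfrak U$, so $\eta^2\leq Z(y,n)$.

It follows that $\eta^3\leq X(y,y^n)$, and so $X$ is precompact. It also follows that $\eta^2\leq G(X_\gamma,X)$. Since $\eta\leq\gamma\leq p_{i(\gamma)}$, we obtain $\bigvee_ip_iG(X_i,X)\geq\bigvee_\eta\eta^3=k$, and $X$ is a limit by \eqref{e:limit}.
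\end{proof}

\section{Counterexamples}

In view of Theorems \ref{t:transfer} and \ref{t:main}, one might hope that Hausdorff and Gromov completeness are equivalent over every integral quantale. We show that they are not.

For an integral quantale $\W$ with $k\neq\bot$, let $\V_\W$ be the integral quantale of monotone maps from the set of non-empty proper subsets of $\{1,2,3\}$ to $\W$, with pointwise order and product. Define $p_i\in\V_\W$ by $p_i(J)=k$ if $i\in J$, and $p_i(J)=\bot$ otherwise. Then $(p_1,p_2,p_3)$ is a cover, and $p_1p_2p_3=\bot$.

\begin{prop}
No $\V_\W$ satisfies {\rm(H)}. However:
\begin{enumerate}
\item over the finite frame $\V_\two$, the category $\G$ is Cauchy complete;
\item for a suitable $\W$, both $\G$ and $\G_0$ are Cauchy complete over $\V_\W$.
\end{enumerate}
\end{prop}
\begin{proof}
We imitate the double cover of a circle. Let $X$ have six points $x^i_m$ $(i=1,2,3;\ m=0,1)$. Put $X(x^i_m,x^j_n)=p_ip_j$ if $i\neq j$ and $m\neq n$. Let all other distances between distinct points be $\bot$, and let the diagonal be $k$. As $p_1p_2p_3=\bot$, this is a symmetric $\V_\W$-category. With $A_i=\{x^i_0,x^i_1\}$, the family $(A_i,p_i)$ is Cauchy. If it had a limit in $H^s_+Y$ for some symmetric $Y\supseteq X$, there would be $b\in Y$ with $p_i\leq Y(b,A_i)$ for all $i$. Let $f^i_m\in\W$ be the value of $Y(b,x^i_m)$ at $\{i\}$. Then $f^i_0\vee f^i_1=k$. For $i\neq j$, the product $f^i_mf^j_m$ lies below the value of $X(x^i_m,x^j_m)=\bot$ at $\{i,j\}$. Expanding $\prod_i(f^i_0\vee f^i_1)$ now gives $k=\bot$. So (H) fails, by Lemma \ref{l:completion}.

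(1) Lemma \ref{l:bilateral} applies to frames. Each $p_i$ lies below some member of any given cover. By \eqref{e:limit} it therefore suffices to treat Cauchy families $(X_i,p_i)_{i=1,2,3}$. For $i\neq j$, the atom $p_ip_j$ is totally below itself, so there is a $p_ip_j$-close gluing $Z_{ij}=Z_{ji}$ of $X_i$ and $X_j$. Extend the given structures to $Z=X_1\sqcup X_2\sqcup X_3$ by $Z(x,y)=p_ip_jZ_{ij}(x,y)$ for $x\in X_i$, $y\in X_j$. This is transitive because $p_1p_2p_3=\bot$. Put $B=\{p_ix\mid i=1,2,3,\ x\in X_i\}\subseteq\hat Z$. Then $p_i\leq h(X_i,B)$. For $x\in X_i$ and any $j$ there is $y\in X_j$ with $p_ip_j\leq Z(x,y)$, that is, with $p_j\leq\hat Z(p_ix,y)$. Hence $p_j\leq h(B,X_j)$, and $B$ is a limit.

(2) Let $\W$ consist of the sets $u$ of infinite subsets of $\NN$ that are closed under supersets and in which every $A\in u$ has a subset $A'\in u$ with $A\setminus A'$ infinite. Joins are unions, and we put
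\[uv=\{A\cup B\mid A\in u,\ B\in v,\ A\cap B=\varnothing\}.\]
This is an integral quantale whose unit $k$ is the set of all infinite subsets. For infinite $A$, the element $u_A=\{B\supseteq A\mid B\setminus A\text{ infinite}\}$ has square $\bot$, and $\bigvee_Au_A=k$. So in $\V_\W$, too, $k$ is a join of elements $u$ with $u^2=\bot$. For any such $u$ and any non-empty $X,Y$, giving all distances between the two parts the value $u$ defines a gluing, which is symmetric if $X$ and $Y$ are. Thus $G$ and $G_0$ are constant with value $k$, and every object is a limit of every Cauchy family.
\end{proof}

There remains the one-sided structure $G_sH$ of \cite[Corollary 5]{ACT}. For symmetric $X,Y$, it is the join of $h_Z(X,Y)$ over all symmetric gluings $Z$. We use the usual order of the reals in the next proof.

\begin{prop}
For $\V=\PP_+$, neither $G_sH$ nor its symmetrization is Cauchy complete.
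\end{prop}
\begin{proof}
Recall that the distortion of a map $f$ is $\sup|d(x,x')-d(fx,fx')|$. If $G_sH(X,Y)<r$, there is a map $X\to Y$ of distortion at most $2r$. Conversely, a map $f$ of distortion at most $r$ gives the symmetric gluing $d(x,y)=\inf_{x'}\big(d(x,x')+r+d(fx',y)\big)$, so that $G_sH(X,Y)\leq r$.

Let $X_n=\NN\sqcup\{u_j,u'_j\mid1\leq j\leq n\}$. Put $d(m,m+1)=1$ and $d(u_j,u'_j)=10^{-j}$, and let all other distances between distinct points be $2$. Then $X_n\subseteq X_{n+1}$. Sending $u_{n+1},u'_{n+1}$ to $0$ and $m$ to $m+2$, while fixing the other points, gives a map $X_{n+1}\to X_n$ of distortion $10^{-n-1}$. So $(X_n)$ is a Cauchy sequence.

Suppose that $X$ is a limit. Then there are maps $X\to X_n$ and $X_n\to X$ whose distortions tend to $0$. The first maps show that all distances in $X$ lie in the closed set $\{0,1,2\}\cup\{10^{-j}\mid j\geq1\}$, whose non-zero elements are isolated. The second maps then show that $X$ contains an isometric copy $R$ of $(\NN,d)$ and, for every $j$, points $w_j,w'_j$ at distance $10^{-j}$. For fixed $j$ and large $n$, the map $X\to X_n$ sends $\{w_j,w'_j\}$ onto $\{u_j,u'_j\}$ and sends $R$ into $\NN$. Hence the $w_j$ are at distance $2$ from each other and from all points of $R$.

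Now take one map $X\to X_n$ of distortion less than $\frac12$. It preserves the distances $1$ and $2$. So it sends $R$ onto a tail of $\NN$, and it sends the $w_j$ to infinitely many points outside that tail. But $X_n$ has only finitely many such points.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item Theorems \ref{t:nonsym} and \ref{t:tree}, with Lemma \ref{l:empty}, give exact criteria for the Hausdorff construction over every commutative unital quantale. For the Gromov construction we have an exact criterion only when the unit is approximable.
\item We do not know whether completeness of $\G_0$ implies (H) for all frames or, more generally, for all quantales as in Lemma \ref{l:bilateral}.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{99}

\bibitem{ACT} A.\ Akhvlediani, M.M.\ Clementino and W.\ Tholen, On the categorical meaning of Hausdorff and Gromov distances, I, {\em Topology Appl.} {\bf 157} (2010) 1275--1295; numbering as in arXiv:0901.0618.

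\bibitem{Be} G.M.\ Bergman, Some empty inverse limits, unpublished note, University of California, Berkeley.

\bibitem{BBRT} S.I.\ Bogataya, S.A.\ Bogatyy, V.V.\ Redkozubov and A.A.\ Tuzhilin, Clouds in Gromov-Hausdorff class: their completeness and centers, arXiv:2202.07337.

\bibitem{BT} S.A.\ Bogaty and A.A.\ Tuzhilin, Gromov-Hausdorff class: its completeness and cloud geometry, arXiv:2110.06101.

\bibitem{BBI} D.\ Burago, Y.\ Burago and S.\ Ivanov, {\em A Course in Metric Geometry}, American Math.\ Society, Providence, 2001.

\bibitem{F} R.C.\ Flagg, Quantales and continuity spaces, {\em Algebra Universalis} {\bf 37} (1997) 257--276.

\bibitem{Gr} M.\ Gromov, {\em Metric Structures for Riemannian and Non-Riemannian Spaces}, Birkh\"auser, Boston, 2007.

\bibitem{Hahn} H.\ Hahn, {\em Reelle Funktionen}, Akademische Verlagsgesellschaft, Leipzig, 1932.

\bibitem{He} L.\ Henkin, A problem on inverse mapping systems, {\em Proc.\ Amer.\ Math.\ Soc.} {\bf 1} (1950) 224--225.

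\bibitem{HS} H.\ Heymans and I.\ Stubbe, Symmetry and Cauchy completion of quantaloid-enriched categories, {\em Theory Appl.\ Categ.} {\bf 25} (2011) 276--294.

\bibitem{HN} D.\ Hofmann and P.\ Nora, Hausdorff coalgebras, arXiv:1908.04380.

\bibitem{HR} D.\ Hofmann and C.D.\ Reis, Probabilistic metric spaces as enriched categories, {\em Fuzzy Sets and Systems} {\bf 210} (2013) 1--21.

\bibitem{HT} D.\ Hofmann and W.\ Tholen, Lawvere completion and separation via closure, {\em Appl.\ Categ.\ Structures} {\bf 18} (2010) 259--287.

\bibitem{Is} J.R.\ Isbell, Supercomplete spaces, {\em Pacific J.\ Math.} {\bf 12} (1962) 287--290.

\bibitem{KR} H.-P.A.\ K\"unzi and C.\ Ryser, The Bourbaki quasi-uniformity, {\em Topology Proc.} {\bf 20} (1995) 161--183.

\bibitem{LT} H.\ Lai and W.\ Tholen, Monads on $\mathcal Q$-{\bf Cat} and their lax extensions to $\mathcal Q$-{\bf Dist}, arXiv:1609.03214.

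\bibitem{L} F.W.\ Lawvere, Metric spaces, generalized logic, and closed categories, {\em Rend.\ Sem.\ Mat.\ Fis.\ Milano} {\bf 43} (1973) 135--166.

\bibitem{St} I.\ Stubbe, `Hausdorff distance' via conical cocompletion, {\em Cah.\ Topol.\ G\'eom.\ Diff\'er.\ Cat\'eg.} {\bf 51} (2010) 51--76.

\bibitem{St2} I.\ Stubbe, On symmetric adjoint distributors, Cauchy-bilateral quantaloids, and a distributive law, arXiv:2612.01402.

\end{thebibliography}
\end{document}
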